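\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathbf{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Parabolic monotonicity without symmetrization or high-dimensional limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davey obtained five parabolic theorems as high-dimensional limits of elliptic
ones: an $L^2$ Carleman estimate and the monotonicity formulas of Poon,
Caffarelli, Struwe, and Huisken. We give short, self-contained proofs of all
five. The new argument concerns the deepest of them, Caffarelli's two-phase
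formula, whose earlier proofs rest on the Friedland--Hayman inequality or its
Gaussian form. We replace the symmetrization and eigenvalue analysis behind that
inequality by completing a square on an interval and averaging over random
circles.
\end{abstract}

\maketitle

\section{Introduction}

Many monotone quantities of elliptic theory have parabolic counterparts in which
a Gaussian weight takes the place of a sphere. Davey \cite{D} explained this
correspondence by letting the dimension of the sphere tend to infinity; see also
\cite{DS}. The main result of \cite{D} consists of five theorems proved in this
way: the $L^2$ Carleman estimate of Escauriaza \cite{Es} and Tataru, and the
monotonicity formulas of Poon \cite{Po} for the frequency function, of
Caffarelli \cite{Caf} for two-phase problems, of Struwe \cite{St} for the flow of
harmonic maps, and of Huisken \cite{Hu} for mean curvature flow. Here we prove
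the same five theorems in a fixed dimension, without using their elliptic
counterparts.

Four of the five have long had brief direct proofs. The two-phase formula is the
exception, because it requires a sharp eigenvalue inequality for two arbitrary
disjoint sets. In \cite{D} this inequality is quoted from Friedland and Hayman
\cite{FH}, who symmetrize on the sphere and then estimate the eigenvalues of
caps. The direct parabolic proof uses a Gaussian version due to Beckner, Kenig,
and Pipher; see \cite[Section 2.4]{CK} and \cite[Chapter 12]{CS}. That version
combines a reduction to half-spaces by symmetrization with an analysis of the
first eigenvalue of a half-line as a function of its endpoint. Beck and Jerison
\cite{BJ} rely on the same two ingredients. The recent account of Salato
\cite{Sa} uses the spherical P\'olya--Szeg\H{o} inequality, the convexity of the
eigenvalue of a cap, and a limit in the dimension.

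We dispense with all of these steps. If $\gamma$ is the standard Gaussian
measure, what the two-phase formula needs is
\begin{equation}\label{key}
2\,\gamma\{f=0\}\int f^2\,d\gamma\le\int|\nabla f|^2\,d\gamma .
\end{equation}
The Gaussian Poincar\'e inequality gives this without the factor $2$, and that
factor is the whole difficulty. We prove \eqref{key} using one-variable calculus
and the rotation invariance of a pair of Gaussian vectors. No rearrangement,
isoperimetric inequality, or eigenfunction enters. The Friedland--Hayman
inequality for two disjoint sets follows as well.

The statement \eqref{key} is not new: it is the Gaussian form of the linear part
of the bound in \cite{FH}. The rotation that we use is the device of Maurey and
Pisier \cite{Pi}. Bounding an eigenvalue by averaging one-dimensional
inequalities goes back at least to Croke \cite{Cr} and Davies \cite{Da}. What
appears to be new is Lemma \ref{circle}, whose weight detects the zeros a quarter
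turn away, and the observation that its average is exactly \eqref{key}. Our
proofs of the other four theorems are much shorter than those in \cite{D}, but
they are versions of the classical direct arguments, and we claim no improvement
on those.

Section \ref{RC} contains the proof of \eqref{key}, and Section \ref{PG} records
a change of variables. The Carleman estimate and the frequency function are
treated in Sections \ref{CE} and \ref{FF}. The two-phase formula is proved in
Section \ref{FBP}, which can be read directly after Section \ref{PG}. Sections
\ref{HM} and \ref{MCF} deal with the two geometric flows.

\section{Gaussian Measure and Random Circles}\label{RC}

This section contains our two main tools. The first is an inequality on the
circle $\T=\R/2\pi\Z$, and the second is its average.

\begin{lemma}\label{circle}
Let $F\in H^1(\T)$ be real-valued, and let $Z$ be the zero set of its continuous
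representative. Then
\[
\int_\T F(\theta)^2\Big[\one_Z\big(\theta-\tfrac\pi2\big)
+\one_Z\big(\theta+\tfrac\pi2\big)\Big]\,d\theta
\le\int_\T F'(\theta)^2\,d\theta .
\]
\end{lemma}

\begin{proof}
We may assume that $Z\ne\emptyset$ and work on each component arc of
$\T\setminus Z$ separately. After a rotation, the arc is $(0,\ell)$. For $\theta$
in this arc, $\theta-\frac\pi2\in Z$ forces $\theta\le\frac\pi2$, and
$\theta+\frac\pi2\in Z$ forces $\ell-\theta\le\frac\pi2$. With
$q=\one_{(0,\pi/2]}$, it therefore suffices to prove
\[
\int_0^\ell\big[q(\theta)+q(\ell-\theta)\big]F^2\,d\theta
\le\int_0^\ell (F')^2\,d\theta
\]
for $F\in H^1_0(0,\ell)$. By density we may take $F\in C_0^\infty(0,\ell)$.

Let $p(\theta)=\cot\theta$ for $0<\theta\le\frac\pi2$ and $p(\theta)=0$ for
$\theta>\frac\pi2$. Then $p$ is non-negative and locally Lipschitz, and
$-p'-p^2=q$ almost everywhere. Hence $m(\theta)=p(\theta)-p(\ell-\theta)$
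satisfies
\[
-m'-m^2=q(\theta)+q(\ell-\theta)+2p(\theta)p(\ell-\theta)
\ge q(\theta)+q(\ell-\theta).
\]
An integration by parts finishes the proof:
\[
0\le\int_0^\ell(F'-mF)^2\,d\theta
=\int_0^\ell (F')^2\,d\theta-\int_0^\ell(-m'-m^2)F^2\,d\theta.\qedhere
\]
\end{proof}

Let $d\gamma=(2\pi)^{-d/2}e^{-|y|^2/2}\,dy$ on $\R^d$, and write $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\gamma)$. The
space $H^1(\gamma)$ consists of the real-valued $f\in H^1_{loc}(\R^d)$ with
$\|f\|^2+\|\nabla f\|^2<\infty$. Cutting off and mollifying shows that
$C_0^\infty(\R^d)$ is dense in it.

\begin{lemma}\label{gauss}
Every $f\in H^1(\gamma)$ satisfies
$2\,\gamma\{f=0\}\,\|f\|^2\le\|\nabla f\|^2$.
\end{lemma}

\begin{proof}
Let $X,Y$ be independent random vectors with law $\gamma$, and set
\[
X_\theta=X\cos\theta+Y\sin\theta,\qquad F(\theta)=f(X_\theta).
\]
For each $\theta$, both pairs $(X_\theta,X_{\theta\pm\pi/2})$ are orthogonal
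images of $(X,Y)$, so they have the same law as $(X,Y)$. Also
$\partial_\theta X_\theta=X_{\theta+\pi/2}$. Thus, for $f\in C_0^\infty$,
\[
\E\int_\T F^2=2\pi\|f\|^2,\qquad
\E\int_\T (F')^2=2\pi\,\E\big(\nabla f(X)\cdot Y\big)^2=2\pi\|\nabla f\|^2 .
\]
The first identity holds for all $f\in L^2(\gamma)$. By density, then, for every
$f\in H^1(\gamma)$ the function $F$ almost surely agrees a.e.\ with an element of
$H^1(\T)$, and the second identity persists. Finally, by independence,
\[
\E\Big[f(X_\theta)^2\,\one_{\{f(X_{\theta\pm\pi/2})=0\}}\Big]
=\|f\|^2\,\gamma\{f=0\}
\]
for either sign. Now take expectations in Lemma \ref{circle}.
\end{proof}

The constant $2$ is sharp, as $f(y)=\max(y_1,0)$ shows.

\section{Preliminaries}\label{PG}

As in \cite{D}, we work with the backward heat operator $\Delta+\partial_t$ and
the weight $G_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. For a function $u$ on
$\R^d\times(0,T)$, set
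\[
\mathcal H(t;u)=\int_{\R^d}|u(x,t)|^2G_t(x)\,dx,\qquad
\mathcal D(t;u)=\int_{\R^d}|\nabla u(x,t)|^2G_t(x)\,dx .
\]
The permitted growth at infinity is not specified in \cite{D}. We use the
following condition.

\begin{defn}
A function $u$ has \emph{moderate growth} if $\mathcal H(\cdot\,;u)$ is locally
integrable on $(0,T)$.
\end{defn}

This holds, for example, if $u\in L^2(\R^d\times(0,T))$ or if
$|u|\le Ce^{|x|^2/8T}$.

Throughout, $w$ denotes $u$ written in the usual self-similar variables (see, for
instance, \cite{GK}):
\[
w(y,s)=u(x,t),\qquad x=e^sy,\qquad t=\tfrac12e^{2s}.
\]
We abbreviate $w(\cdot,s)$ to $w(s)$, and we let $N=-\Delta+y\cdot\nabla$. We have
$G_t\,dx=d\gamma$ and $dt=2t\,ds$, and the chain rule gives
\begin{equation}\label{chain}
(\partial_s-N)w=2t(\Delta u+\partial_tu),\qquad
\|w(s)\|^2=\mathcal H(t;u),\qquad
\|\nabla w(s)\|^2=2t\,\mathcal D(t;u).
\end{equation}
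Integration by parts takes the form
$\langle Nf,g\rangle=\int\nabla f\cdot\nabla g\,d\gamma$. In Sections \ref{CE} and
\ref{FF} we use the classical fact that the normalized Hermite polynomials $h_k$,
$k\in\Z_{\ge0}^d$, form an orthonormal basis of $L^2(\gamma)$ with $Nh_k=|k|h_k$,
where $|k|=k_1+\dots+k_d$. In particular, the $\nabla h_k$ are orthogonal and
$\|\nabla h_k\|^2=|k|$.

Finally, fix a radially non-increasing $\chi\in C_0^\infty(\R^d)$ equal to $1$ on
the unit ball, and put $\chi_R(y)=\chi(y/R)$ for $R\ge1$. Then $\chi_R\uparrow1$
as $R\to\infty$, and
\begin{equation}\label{cut}
|\nabla\chi_R|\le C/R,\qquad |N\chi_R|\le C\,\one_{\{|y|\ge R\}}.
\end{equation}

\section{Carleman Estimates}\label{CE}

The following estimate is the $L^2$ case of \cite[Theorem 1]{Es}. Its elliptic
counterpart can be proved by expanding in spherical harmonics, and the Hermite
polynomials play that role here. We let $\R^{d+1}_+=\R^d\times[0,\infty)$, so the
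support of $u$ may meet $\{t=0\}$.

\begin{thm}[{\cite{Es}; \cite[Theorem 2]{D}}]
Let $d\ge1$. Suppose that $\beta=2\alpha-\frac d2-1>0$ is not an integer, and set
$\varepsilon=\dist(\beta,\Z_{\ge0})$. For all
$u\in C_0^\infty(\R^{d+1}_+\setminus\{(0,0)\})$,
\[
\int_0^\infty\!\!\int_{\R^d}t^{-2\alpha}e^{-\frac{|x|^2}{4t}}|u|^2\,dx\,dt
\le\frac4{\varepsilon^2}\int_0^\infty\!\!\int_{\R^d}
t^{2-2\alpha}e^{-\frac{|x|^2}{4t}}|\Delta u+\partial_tu|^2\,dx\,dt .
\]
\end{thm}

\begin{proof}
The measure $t^{-2\alpha}e^{-|x|^2/4t}\,dx\,dt$ is a constant multiple of
$e^{-2\beta s}\,d\gamma\,ds$. By \eqref{chain}, the claim is
\[
\varepsilon^2\int_\R e^{-2\beta s}\|w\|^2\,ds
\le\int_\R e^{-2\beta s}\|(\partial_s-N)w\|^2\,ds .
\]
Let $a_k(s)=e^{-\beta s}\langle w(s),h_k\rangle$, which vanishes for large $s$.
The functions $w$ and $\partial_sw$ are bounded, and for $s$ near $-\infty$ they
are supported in $\{|y|\ge ce^{-s}\}$ with $c>0$. So $a_k$ and $a_k'$ decay
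faster than any exponential as $s\to-\infty$. The $k$-th Hermite coefficient of
$e^{-\beta s}(\partial_s-N)w$ is $a_k'+(\beta-|k|)a_k$, and
\[
\int_\R\big|a_k'+(\beta-|k|)a_k\big|^2
=\int_\R|a_k'|^2+(\beta-|k|)^2\int_\R|a_k|^2
\ge\varepsilon^2\int_\R|a_k|^2,
\]
because the cross term is a derivative. Sum over $k$ and use Parseval's identity.
\end{proof}

\section{Frequency Functions}\label{FF}

Almgren's frequency of a harmonic function is the mean degree in its expansion
into homogeneous polynomials. Poon's frequency has the same description.

\begin{thm}[{\cite{Po}; \cite[Theorem 4]{D}}]
Let $u\not\equiv0$ be a solution of $\Delta u+\partial_tu=0$ in $\R^d\times(0,T)$
with moderate growth. Then $\mathcal L(t;u)=t\,\mathcal D(t;u)/\mathcal H(t;u)$
is well defined and non-decreasing on $(0,T)$.
\end{thm}

\begin{proof}
By \eqref{chain},
$\frac d{ds}\langle w,\chi_Rh_k\rangle=\langle w,N(\chi_Rh_k)\rangle$. By
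\eqref{cut}, $N(\chi_Rh_k)\to|k|h_k$ in $L^2(\gamma)$ as $R\to\infty$. Since
$\|w(s)\|$ is locally integrable, we obtain
$\frac d{ds}\langle w,h_k\rangle=|k|\langle w,h_k\rangle$ in the sense of
distributions. Hence there are constants $c_k$ with
\[
w(s)=\sum_kc_ke^{|k|s}h_k
\]
for almost every $s$. If this series converges in $L^2(\gamma)$ at $s_0$, then it
converges in $H^1(\gamma)$ locally uniformly for $s<s_0$. As $w$ is continuous,
the expansion therefore holds for every $s$, and
\[
2\mathcal L(t;u)=\frac{\|\nabla w(s)\|^2}{\|w(s)\|^2}
=\frac{\sum_k|k|\,c_k^2e^{2|k|s}}{\sum_kc_k^2e^{2|k|s}} .
\]
This is the mean of $|k|$ with respect to the weights $c_k^2e^{2|k|s}$. Its
derivative in $s$ is twice the variance, which is non-negative.
\end{proof}

\begin{rem}
Some growth condition is necessary. Let $v$ be Tychonoff's non-zero solution of
the heat equation that vanishes for negative times. Then $1+v(x,t_0-t)$ has
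frequency zero for $t>t_0$, but is not constant in $x$ at all earlier times.
\end{rem}

\section{Free Boundary Problems}\label{FBP}

We come to the parabolic counterpart of the formula of Alt, Caffarelli, and
Friedman \cite{ACF}. The statement in \cite{D} also assumes that the $u_i$ are
continuous and vanish at the origin; neither assumption is needed. The energy
estimate \eqref{energy} below is the usual first step \cite{Caf,CS}, and Lemma
\ref{gauss} does the rest.

\begin{thm}[{\cite{Caf}; \cite[Theorem 6]{D}}]
Let $u_1,u_2\in H^1_{loc}(\R^d\times(0,T))$ be non-negative functions of moderate
growth. Suppose that $u_1u_2=0$ and that $\Delta u_i+\partial_tu_i\ge0$ in the
sense of distributions. Then
\[
\Phi(\tau)=\frac1{\tau^2}
\left(\int_0^\tau\!\!\int_{\R^d}|\nabla u_1|^2G_t\,dx\,dt\right)
\left(\int_0^\tau\!\!\int_{\R^d}|\nabla u_2|^2G_t\,dx\,dt\right)
\]
is finite and non-decreasing on $(0,T)$.
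\end{thm}

\begin{proof}
Set $I_i(s)=\int_{-\infty}^s\|\nabla w_i(\sigma)\|^2\,d\sigma$. By \eqref{chain},
$\Phi(\frac12e^{2s})=4e^{-4s}I_1(s)I_2(s)$, and
\[
\iint\big(\varphi\,\partial_sw_i-\nabla w_i\cdot\nabla\varphi\big)\,d\gamma\,ds\ge0
\]
for all non-negative test functions $\varphi$. By mollification, $\varphi$ may be
any non-negative $H^1$ function with compact support. Take
$\varphi=\zeta(s)\chi_R(y)w_i$, where $\zeta\ge0$ is Lipschitz with compact
support. Integrating by parts gives
\[
2\iint\zeta\chi_R|\nabla w_i|^2\,d\gamma\,ds
\le-\iint\big(\zeta'\chi_R+\zeta N\chi_R\big)w_i^2\,d\gamma\,ds .
\]
By \eqref{cut} and moderate growth, letting $R\to\infty$ yields
$2\int\zeta\|\nabla w_i\|^2\le-\int\zeta'\|w_i\|^2$. Let $\zeta$ rise linearly
from $0$ to $1$ on $[a-1,a]$, equal $1$ on $[a,s]$, and fall linearly to $0$ on
$[s,s+\delta]$. The first interval makes a non-positive contribution to the right
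side, so
\[
2\int_a^s\|\nabla w_i\|^2\le\frac1\delta\int_s^{s+\delta}\|w_i\|^2 .
\]
Letting $a\to-\infty$ shows that $I_i$ is finite, and hence locally absolutely
continuous. Letting $\delta\to0$ then gives
\begin{equation}\label{energy}
2I_i(s)\le\|w_i(s)\|^2\qquad\text{for a.e. }s.
\end{equation}

For almost every $s$ we have $w_i(s)\in H^1(\gamma)$. With
$z_i(s)=\gamma\{w_i(s)=0\}$, Lemma \ref{gauss} and \eqref{energy} give
\[
I_i'=\|\nabla w_i\|^2\ge2z_i\|w_i\|^2\ge4z_iI_i .
\]
Since $w_1w_2=0$, we have $z_1+z_2\ge1$. Therefore $(I_1I_2)'\ge4I_1I_2$ almost
everywhere, and $e^{-4s}I_1I_2$ is non-decreasing.
\end{proof}

\begin{rem}
Lemma \ref{gauss} also gives the inequality on which the elliptic formula rests.
Let $d\ge2$, and let $\Gamma\subset S^{d-1}$ be open, with normalized measure
$\mu(\Gamma)<1$. Write the Rayleigh quotient of a non-zero $\phi\in H^1_0(\Gamma)$
as $a(a+d-2)$ with $a>0$. The characteristic constant of $\Gamma$ is the infimum
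of these numbers $a$. For $f(y)=|y|^a\phi(y/|y|)$, polar coordinates give
\[
\frac{\|\nabla f\|^2}{\|f\|^2}
=a(2a+d-2)\,\frac{\int|y|^{2a-2}\,d\gamma}{\int|y|^{2a}\,d\gamma}=a .
\]
Thus $a\ge2(1-\mu(\Gamma))$. In particular, the characteristic constants of two
disjoint open sets add up to at least $2$, which is the Friedland--Hayman
inequality.
\end{rem}

\section{Harmonic Maps into Spheres}\label{HM}

Struwe's formula is the parabolic form of the monotonicity of the scaled energy
of a harmonic map. As in \cite{St,D}, a map $u$ is called \emph{regular} if $u$
and $\nabla u$ are bounded and $\partial_tu,\nabla^2u\in L^p_{loc}$ for all
$p<\infty$.

\begin{thm}[{\cite{St}; \cite[Theorem 8]{D}}]
If $u:\R^d\times[0,T]\to S^{m-1}$ is a regular solution of
$\partial_tu+\Delta u+|\nabla u|^2u=0$, then $t\,\mathcal D(t;u)$ is
non-decreasing on $(0,T]$.
\end{thm}

\begin{proof}
By \eqref{chain}, $t\,\mathcal D(t;u)=\frac12\|\nabla w(s)\|^2$, and the equation
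becomes $Nw=\partial_sw+|\nabla w|^2w$. Since $|w|=1$, it follows that
$Nw\cdot\partial_sw=|\partial_sw|^2$. Put $B_R=(\nabla\chi_R\cdot\nabla)w$. For
$a<b$,
\[
\tfrac12\|\chi_R\nabla w(b)\|^2-\tfrac12\|\chi_R\nabla w(a)\|^2
=\int_a^b\!\!\int\big(\chi_R^2Nw-2\chi_RB_R\big)\cdot\partial_sw\,d\gamma\,ds .
\]
This identity is an integration by parts for any smooth map. It extends by
mollification to maps with $\partial_sw,\nabla^2w\in L^2_{loc}$, which are
continuous in $s$ with values in $H^1_{loc}$ \cite[Section 5.9.2]{Ev}. For our
$w$, the integrand equals $|\chi_R\partial_sw-B_R|^2-|B_R|^2$. By \eqref{cut} and
the bound on $\nabla u$, this is at least $-C/R^2$ for $s\in[a,b]$. Let
$R\to\infty$.
\end{proof}

\section{Mean Curvature Flow}\label{MCF}

The last theorem corresponds to the monotonicity of the density of a minimal
surface. Let $M_t\subset\R^{d+1}$ be a smooth family of hypersurfaces without
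boundary, defined on an interval of times $t<T$. We take the family to be
properly immersed, meaning that its parametrization $M\times[a,b]\to\R^{d+1}$ is
proper for each compact time interval $[a,b]$. This includes the closed
hypersurfaces of \cite{Hu} and the entire graphs of \cite{D}. Write $\HH$ for the
mean curvature vector, write $z^\top$ and $z^\perp$ for the tangential and normal
parts of the position vector $z$, and set
\[
\tau=T-t,\qquad \rho=\tau^{-d/2}e^{-|z|^2/4\tau},\qquad
V=\HH+\frac{z^\perp}{2\tau},\qquad \vartheta(t)=\int_{M_t}\rho .
\]
The proof below is Huisken's computation with the cutoff used by Ecker \cite{Ec}.

\begin{thm}[{\cite{Hu}; \cite[Theorem 10]{D}}]
If $M_t$ has normal velocity $\HH$, then $\vartheta$ is non-increasing, with
values in $[0,\infty]$. Moreover,
\[
\vartheta'(t)=-\int_{M_t}|V|^2\rho ,
\]
in the sense that $\vartheta(b)-\vartheta(a)=-\int_a^b\int_{M_t}|V|^2\rho$
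whenever $a<b$ and $\vartheta(a)<\infty$. The formula thus holds pointwise at each
$t>a$ where its right side is continuous, and so at every $t$ for closed
hypersurfaces.
\end{thm}

\begin{proof}
Let $D$ denote the gradient in $\R^{d+1}$ and $\dv$ the tangential divergence.
For a $C^1$ function $g(z,t)$ and a $C^1$ vector field $W$, both with bounded
support in $z$, the first variation formula and the divergence theorem read
\[
\frac d{dt}\int_{M_t}g=\int_{M_t}\big(\partial_tg+Dg\cdot\HH-|\HH|^2g\big),
\qquad
0=\int_{M_t}\big(\dv W+W\cdot\HH\big).
\]
Take $g=f\rho$ and $W=\rho Df-fD\rho$, where $f$ is $C^2$ with bounded support in
$z$, and subtract. Since $D\rho=-\rho z/2\tau$ and
$\partial_t\rho+\dv D\rho=-\rho|z^\perp|^2/4\tau^2$, we obtain
\begin{equation}\label{local}
\frac d{dt}\int_{M_t}f\rho
=-\int_{M_t}f|V|^2\rho+\int_{M_t}(\partial_tf-\dv Df)\rho .
\end{equation}
For $t\ge a$, choose $f=(1-\xi)_+^3$ with $\xi=(|z|^2+2d(t-a))/R$. Then
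$f\uparrow1$ as $R\to\infty$, and
\[
\partial_tf-\dv Df=-24(1-\xi)_+\frac{|z^\top|^2}{R^2}
\in\Big[-\frac{24}R,\,0\Big].
\]
Integrating \eqref{local} over $[a,b]$ and using monotone convergence gives
$\vartheta(b)\le\vartheta(a)$. If $\vartheta(a)<\infty$, the last term of
\eqref{local} is therefore at most $24\,\vartheta(a)/R$ in absolute value, and the
same limit gives the stated identity.
\end{proof}

\end{document}
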